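\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\grad}{\nabla}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The sharp mass threshold for spreading solutions of nonlocal aggregation equations and parabolic-elliptic Patlak-Keller-Segel models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

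\section*{Abstract}
For the equation $u_t+\grad\cdot(u\grad\K\ast u)=\Delta u^m$ in $\Real^d$, with $2-2/d\le m<2$, we determine exactly which masses can spread at the rate of the diffusion equation. The threshold $M_c\in[0,\infty]$ is given by a sharp Hardy-Littlewood-Sobolev constant and depends on $\K$ only through the limit of $\abs{x}^{d(m-1)+1}\abs{\grad\K(x)}$ at infinity. Below $M_c$, every datum with little mass in each unit ball gives a global solution with the optimal $L^\infty$ decay. At and above $M_c$, no solution decays at that rate. For the Bessel potential $M_c=\infty$ in the whole range of $m$. All spreading solutions converge to a self-similar solution, and for kernels with a faster power decay we find the optimal exponent of convergence. The decay estimate combines a De Giorgi iteration with a heat kernel monotonicity formula when the diffusion is linear, and with a localized virial identity when it is nonlinear.

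\section{Introduction}
This paper concerns the aggregation-diffusion equations
\begin{equation}\label{def:ADD}
\left\{
\begin{array}{l}
u_t+\grad\cdot(u\grad\K\ast u)=\Delta u^m,\\
u(0)=u_0\in L^1_+(\Real^d;(1+\abs{x}^2)dx)\cap L^\infty(\Real^d),
\end{array}
\right.
\end{equation}
where $d\ge2$ and $m\ge1$. The conserved mass is $M=\norm{u_0}_1>0$. The main example is the parabolic-elliptic Patlak-Keller-Segel (PKS) model, in which $\K$ is the fundamental solution of $-\Delta+\alpha$. This is the Newtonian potential if $\alpha=0$ and the Bessel potential if $\alpha>0$. Set
\[
k=d(m-1),\qquad \beta=\frac1{k+2}.
\]
Solutions of $u_t=\Delta u^m$ decay like $t^{-d\beta}$. We call a solution of \eqref{def:ADD} \emph{spreading} if it is global and $\sup_{t>0}t^{d\beta}\norm{u(t)}_\infty<\infty$.

For the Newtonian potential and $m=2-2/d$, a critical mass separates self-similar spreading from possible blow-up \cite{BDP,BCL}. Bedrossian \cite{B14} showed that this obstruction disappears if the kernel decays faster. If $m=2-2/d$ and $\grad\K\in L^q$ for some $q<\frac d{d-1}$, then the dilations $\lambda^{-d}f(x/\lambda)$ of a fixed datum of any mass spread once $\lambda>\lambda_0(f)$. He also pointed out that for $m>2-2/d$ no decaying solution was known for any attractive kernel (see also \cite{B11}), and we know of no example found since. For linear diffusion and bounded kernels, Gaussian asymptotics were later obtained for large data by Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} and by Karch and Soga \cite{KS}. For the PKS model with $m=2-2/d$, Lisini and Mainini \cite{LM} proved $\norm{u(t)}_\infty\le C(d,M)/t$ for masses below a value strictly smaller than the Newtonian critical mass. They conjectured that this holds for all subcritical masses.

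Our aim is to decide, throughout the range $2-2/d\le m<2$, that is $d-2\le k<d$, for which masses spreading solutions exist. We use the class of kernels of \cite{BRB,B14}.

\begin{definition}[Admissible kernel]\label{def:adm}
A radial kernel $\K\in W^{1,1}_{loc}(\Real^d)\cap C^3(\Real^d\setminus\{0\})$ is \emph{admissible} if $\K(r)$, $\K''(r)$ and $\K'(r)/r$ are monotone near $r=0$, and $\abs{D^j\K(x)}\lesssim\abs{x}^{2-d-j}$ for $j=1,2,3$.
\end{definition}

The bounds for $j=1,2$ follow from the bound for $j=3$ whenever $\grad\K$ vanishes at infinity or is in some $L^q$, $q<\infty$. For admissible $\K$, \eqref{def:ADD} has a unique maximal weak solution on an interval $[0,T_{\max})$ \cite{BRB,BR,B14}. It is nonnegative and continuous in time with values in $L^1((1+\abs{x}^2)dx)$. On compact time intervals it satisfies $u\in L^\infty$, $u^m\in L^2_tH^1_x$ and $u_t\in L^2_tH^{-1}_x$. If $T_{\max}<\infty$, then $\norm{u(t)}_\infty$ is unbounded.

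The kernels that scale like the diffusion are
\[
W(x)=\frac ak\abs{x}^{-k}\quad(k>0),\qquad W(x)=-a\log\abs{x}\quad(k=0).
\]
To compare $\K$ with them we write
\begin{equation}\label{def:a}
g(r)=-r^{k+1}\K'(r),\qquad a=\lim_{r\to\infty}g(r)\in[0,\infty],
\end{equation}
and assume that the limit exists. Let $C_\star$ be the best constant in the Hardy-Littlewood-Sobolev type inequality
\begin{equation}\label{ineq:HLS}
\iint\frac{f(x)f(y)}{\abs{x-y}^k}\,dxdy\le C_\star\norm{f}_1^{2-m}\norm{f}_m^m,\qquad f\ge0
\end{equation}
(see \cite{BCL,CCH17}; $C_\star=1$ if $k=0$). Define
\[
M_c=\left(\frac{2d}{aC_\star}\right)^{\frac1{2-m}},
\]
with $M_c=\infty$ if $a=0$ and $M_c=0$ if $a=\infty$. Finally, put $\mu_R(f)=\sup_x\int_{B_R(x)}f$.

\begin{theorem}[Sharp threshold]\label{thm:main}
Let $d\ge2$ and $2-2/d\le m<2$, and let $\K$ be admissible and satisfy \eqref{def:a}.
\begin{itemize}
\item[(i)] If $M<M_c$, there are $\epsilon,\Lambda>0$, depending only on $d,m,\K,M$, such that every datum of mass $M$ with $\mu_1(u_0)\le\epsilon$ gives a global solution satisfying
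\begin{equation}\label{ineq:decay}
\norm{u(t)}_\infty\le\Lambda t^{-d\beta}\qquad\text{for all }t>0.
\end{equation}
\item[(ii)] If $M\ge M_c$, no solution of mass $M$ is spreading.
\item[(iii)] If $0\le g\le a'$ on $(0,\infty)$ and $a'C_\star M^{2-m}<2d$, then every solution of mass $M$ is global and satisfies \eqref{ineq:decay}, with $\Lambda=\Lambda(d,m,a',M)$.
\end{itemize}
\end{theorem}

Let $\U_a$ be the self-similar solution of mass $M$ of the equation with kernel $W$, defined precisely in Section \ref{sec:asymp}. In particular, $\U_0$ is the heat kernel or the Barenblatt solution of mass $M$.

\begin{theorem}[Long-time asymptotics]\label{thm:asymp}
In the setting of Theorem \ref{thm:main}, every spreading solution satisfies $\norm{u(t)-\U_a(t)}_1\to0$ as $t\to\infty$.

Suppose further that $\abs{\grad\K(x)}\lesssim\abs{x}^{-\gamma}$ for $\abs{x}\ge1$, where $\gamma>k+1$ and $\gamma\ne d+1$, and put $\nu=\min(\gamma,d+1)-k-1$. Then for $t\ge2$,
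\begin{equation}\label{ineq:rate}
\norm{u(t)-\U_0(t)}_1\lesssim
\begin{cases}
t^{-\beta\min(1,\nu)},&\nu\ne1,\\
t^{-\beta}\log t,&\nu=1.
\end{cases}
\end{equation}
The exponents are optimal. For each $x_0\neq0$, the error is not $o(t^{-\beta})$ for at least one of $u$ and its translate by $x_0$. Moreover, let $\K$ be non-increasing and non-constant, and if $\gamma<d+1$ let $\abs{\grad\K(x)}\gtrsim\abs{x}^{-\gamma}$ for large $\abs{x}$. Then no spreading solution has error $o(t^{-\beta\nu})$.
\end{theorem}

\begin{remark}
If $m=2-2/d$ and $\grad\K\in L^q$ with $1\le q\le\frac d{d-1}$, then $a=0$. Indeed, if $\abs{g(r)}\ge\eta$, the bound on $D^2\K$ gives $\abs{g}\ge\eta/2$ on $[r,(1+c\eta)r]$, and this cannot happen for arbitrarily large $r$. Also, $\mu_1(\lambda^{-d}f(\cdot/\lambda))\to0$ as $\lambda\to\infty$ for every $f\in L^1_+$. So Theorem \ref{thm:main}(i) contains the decay estimates of \cite{B14}. (The unbounded data allowed there when $m=1$ become bounded at once, and we restart at a small positive time.) The estimate \eqref{ineq:rate} removes the loss of $t^\delta$ in the rates of \cite{B11,B14}, apart from a logarithm when $\nu=1$.
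\end{remark}

\begin{remark}
For the Bessel potential, $M_c=\infty$ and $\nu=d(2-m)$ for all $2-2/d\le m<2$. For the Newtonian potential with $m=2-2/d$, $M_c$ is the classical critical mass. At that exponent both potentials satisfy $0\le g\le1/\abs{\mathbb S^{d-1}}$, so (iii) proves the estimate conjectured in \cite{LM}. Since $\Lambda$ does not depend on the datum, the estimate extends to solutions that are bounded only for positive times. For the Newtonian potential in the plane it was already known; see \cite{Wei,HY}.
\end{remark}

\begin{remark}
Some smallness is needed in (i), since masses below $M_c$ can also admit blow-up or stationary solutions \cite{BRB,Lions}. Restarting at a later time gives a dichotomy for $M<M_c$: a solution either spreads, or has $\mu_1(u(t))>\epsilon$ for as long as it exists.
\end{remark}

\begin{remark}
For $m>2$, no attractive kernel admits a spreading solution (Proposition \ref{prop:m2}). We do not treat $m=2$. Part (ii) excludes decay at the rate $t^{-d\beta}$; we make no claim about slower decay. We also do not know whether the logarithm in \eqref{ineq:rate} is needed.
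\end{remark}

The proof of \eqref{ineq:decay} rescales the solution at a time where the estimate is nearly worst, as in the proofs of universal bounds in \cite{PQS}. It then remains to show that a bounded solution cannot keep mass in a unit ball for long. For $m=1$ we adapt a monotonicity formula of Wei \cite{Wei}. For $m>1$ we bound the free energy dissipation from below by a localized virial identity. For $m\ge2-1/d$ the rescaled drift is not controlled by the $L^1$ and $L^\infty$ norms of the solution. Section \ref{sec:prelim} deals with this by using the oddness of $\grad\K$.

\section{Preliminary estimates}\label{sec:prelim}
Assume that $a<\infty$. Since $k\ge d-2$, there is $A$ such that
\begin{equation}\label{ineq:A}
\abs{g}\le A,\qquad\text{that is,}\qquad\abs{\grad\K(z)}\le A\abs{z}^{-k-1}.
\end{equation}
When $k>0$ we normalize $\K(\infty)=0$. If $u$ solves \eqref{def:ADD}, then
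\[
u^L(t,x)=L^du(L^{k+2}t,Lx)
\]
has the same mass and solves \eqref{def:ADD} with kernel $\K_L=L^k\K(L\,\cdot)$. This replaces $g$ by $g(L\,\cdot)$ and so preserves \eqref{ineq:A}. Unless stated otherwise, constants depend only on $d,m,A,M$. We write $z=x-y$ and abbreviate $\iint Q(x-y)f(x)f(y)\,dxdy$ to $\iint Q\,ff$. Let
\[
\E[f]=\frac1{m-1}\int f^m,\qquad J[f]=\int_{\{f>0\}}\frac{\abs{\grad f^m}^2}{f},
\]
with $\E[f]=\int f\log f$ when $m=1$. For an odd vector field $V$ with $\abs{V(z)}\le A\abs{z}^{-k-1}$, we define
\begin{equation}\label{def:conv}
V\ast f(x)=\int_{\abs{z}<\rho}V(z)\big(f(x-z)-f(x)\big)\,dz+\int_{\abs{z}\ge\rho}V(z)f(x-z)\,dz.
\end{equation}
This does not depend on $\rho>0$, and it is the usual convolution when $V\in L^1_{loc}$.

\begin{lemma}[Drift estimate]\label{lem:drift}
Let $f\in L^1_+\cap L^\infty$ have mass at most $M$ and $J[f]<\infty$. Then \eqref{def:conv} converges absolutely a.e.\ on $\{f>0\}$, and
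\begin{equation}\label{ineq:drift}
\norm{f^{1/2}V\ast f}_2\le\frac32\norm{f}_\infty^{2-m}J[f]^{1/2}\int_{\abs{z}<\rho}\abs{z}\abs{V}\,dz+M^{3/2}\sup_{\abs{z}\ge\rho}\abs{V}.
\end{equation}
In particular, with $C$ depending also on an upper bound for $\norm{f}_\infty$,
\begin{equation}\label{ineq:absorb}
\norm{f^{1/2}V\ast f}_2\le\tfrac12J[f]^{1/2}+C.
\end{equation}
\end{lemma}
\begin{proof}
For $p,q\ge0$ we have $p^{1/2}\abs{p-q}\le\abs{p^{3/2}-q^{3/2}}$. Hence
\[
\norm{f^{1/2}\big(f(\cdot-z)-f\big)}_2\le\abs{z}\norm{\grad f^{3/2}}_2\le\tfrac32\abs{z}\norm{f}_\infty^{2-m}J[f]^{1/2},
\]
and Minkowski's inequality gives \eqref{ineq:drift}. The integral in \eqref{ineq:drift} is at most $C\rho^{d-k}$, so a small $\rho$ gives \eqref{ineq:absorb}.
\end{proof}

Let $Q$ be $\K$ or $W$. Let $Q^\delta$ agree with $Q$ outside $B_{2\delta}$ and have as its gradient a smooth radial cutoff of $\grad Q$ that vanishes on $B_\delta$. By \eqref{ineq:drift},
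\begin{equation}\label{ineq:cutoff}
\norm{f^{1/2}\grad(Q-Q^\delta)\ast f}_2\le C\delta^{d-k}\norm{f}_\infty^{2-m}J[f]^{1/2}.
\end{equation}
Let $f$ be as in Lemma \ref{lem:drift} with finite second moment, and let $\phi$ be a Lipschitz vector field. Symmetrizing with $Q^\delta$ and letting $\delta\to0$ gives
\begin{equation}\label{def:V}
\begin{split}
\int(-\grad f^m+f\grad Q\ast f)\cdot\phi&=\V_Q[f;\phi]\\
&:=\int f^m\grad\cdot\phi+\frac12\iint\big(\phi(x)-\phi(y)\big)\cdot\grad Q(z)\,ff.
\end{split}
\end{equation}
Thus solutions satisfy, for $\psi$ with bounded Hessian,
\begin{equation}\label{eq:virial}
\frac d{dt}\int\psi u=\V_\K[u;\grad\psi],\qquad\abs{\V_\K[u;\grad\psi]}\le C\norm{D^2\psi}_\infty\int u^m,
\end{equation}
where the inequality comes from \eqref{ineq:HLS}. With $\mathbf j=-\grad u^m+u\grad\K\ast u$ we also have
\begin{equation}\label{eq:energy}
\frac d{dt}\E[u]=\int\mathbf j\cdot\frac{\grad u^m}u,\qquad\frac d{dt}\frac12\iint Q\,uu=\int\mathbf j\cdot\grad Q\ast u.
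\end{equation}
To justify these, recall that Lipschitz functions of $u^m$ vanishing at $0$ are legitimate test functions, by the chain rule of \cite{AL}. Testing with $(u^{m-1}-\delta)_+$, or with $\log_+(u/\delta)$ if $m=1$, and letting $\delta\to0$ shows that $J[u]$ is locally integrable in time and gives the first identity. The second holds for $Q^\delta$, whose gradient is bounded and Lipschitz, and passes to the limit by \eqref{ineq:cutoff}.

We will also use the following consequence of averaging over balls of radius $r\le1$. If $0\le h\le f$, $w\ge0$ and $1/p+1/p'=1$, then
\begin{equation}\label{ineq:avg}
\int wh\le r\norm{w}_{p'}\norm{\grad h}_p+Cr^{-d}\mu_1(f)\norm{w}_1.
\end{equation}

\begin{lemma}[Small local mass]\label{lem:DG}
There is $\eta=\eta(d,m,A,M)>0$ with the following property. If a solution of mass $M$ satisfies $u\le1$ and $\mu_1(u(t))\le\eta$ for $t\in[-1,0]$, then $\norm{u(0)}_\infty\le1/4$.
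\end{lemma}
\begin{proof}
We use De Giorgi's iteration. Put $b=\grad\K\ast u$, $\ell_n=\frac14-2^{-n-3}$, $w_n=(u-\ell_n)_+$, $t_n=-2^{-n}$, and
\[
E_n=\sup_{[t_n,0]}\norm{w_n}_2^2+\int_{t_n}^0\norm{\grad w_n}_2^2\,dt,\qquad
Y_n=\abs{\{(t,x):t_{n-1}<t<0,\ u>\ell_n\}}.
\]
Since $\frac18\le u\le1$ where $w_n>0$, testing with $w_n$ gives
\begin{equation}\label{ineq:caccio}
\frac d{dt}\norm{w_n}_2^2+c\norm{\grad w_n}_2^2\le C\int_{\{u>\ell_n\}}\abs{b}^2.
\end{equation}
First, $\int_{-1}^0\int u\abs{b}^2\le C$. If $m=1$, this holds because $\abs{b}\le C$. If $m>1$, then \eqref{eq:energy} and \eqref{ineq:absorb} give $\frac d{dt}\E\le-\frac14J+C$. Since $0\le\E\le C$, we get $\int_{-1}^0J\,dt\le C$, and we apply \eqref{ineq:absorb} again. By \eqref{ineq:caccio} it follows that $E_0\le C$.

Now let $n\ge1$. If $u(x)>\ell_n$, then for every $y$,
\[
\abs{u(x)-u(y)}\le2^{n+3}\abs{w_{n-1}(x)-w_{n-1}(y)},
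\]
as one sees by treating $u(y)\ge\ell_{n-1}$ and $u(y)<\ell_{n-1}$ separately. So \eqref{def:conv} gives, for $0<\rho\le1$,
\[
\int_{\{u>\ell_n\}}\abs{b}^2\le C4^n\rho^{2(d-k)}\norm{\grad w_{n-1}}_2^2+C\rho^{-2k-2}\abs{\{u>\ell_n\}}.
\]
Integrate \eqref{ineq:caccio} and average over starting times in $[t_{n-1},t_n]$. Since $w_n\le1$, this yields
\begin{equation}\label{ineq:rec}
E_n\le C4^n\rho^{2(d-k)}E_{n-1}+C2^n\rho^{-2k-2}Y_n.
\end{equation}
The inequality $\int w^{2+4/d}\le C\norm{w}_2^{4/d}\norm{\grad w}_2^2$ gives $Y_n\le C16^nE_{n-1}^{1+2/d}$. If $0<E_{n-1}\le1$, the choice $\rho=E_{n-1}^{1/(d(d+1))}$ therefore gives
\[
E_n\le C32^nE_{n-1}^{1+\kappa},\qquad\kappa=\frac{2(d-k)}{d(d+1)}>0.
\]
Hence $E_n\to0$, and the lemma follows, provided $E_1$ is small enough.

By \eqref{ineq:avg} with $p=2$, we have $Y_1\le C\iint w_0^2\le C(r+r^{-d}\eta)$. So \eqref{ineq:rec} gives
\[
E_1\le C\rho^{2(d-k)}+C\rho^{-2k-2}(r+r^{-d}\eta).
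\]
Choose $\rho$, then $r$, then $\eta$ small.
\end{proof}

The threshold enters through the next statement, which is proved in Sections \ref{sec:lin} and \ref{sec:nonlin}.

\begin{proposition}[Dispersal of local mass]\label{prop:disp}
Let $\eta>0$, and let $a'>0$ satisfy $a'C_\star M^{2-m}<2d$. There are $\delta,T_\star>0$, depending only on $d,m,A,M,a',\eta$, with the following property. Suppose that \eqref{ineq:A} holds and
\begin{equation}\label{ineq:tail}
-\delta\le g(r)\le a'\qquad\text{for }r\ge\delta.
\end{equation}
If a solution of mass $M$ satisfies $u\le1$ on $[0,T]$, then $\mu_1(u(t))\le\eta$ for $T_\star\le t\le T$.
\end{proposition}

\section{Linear diffusion}\label{sec:lin}
Here $d=2$, $m=1$, $k=0$ and $\vartheta:=a'M/4<1$. The computation below is that of Wei \cite{Wei}, with an error term for the part of $g$ that lies outside $[0,a']$.

\begin{proof}[\textbf{(Proof of Proposition \ref{prop:disp} for $m=1$)}]
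Fix $t_1\le T$ and a point, which we take to be the origin. For $0\le t\le t_1$ set
\[
s=t_1+1-t,\qquad G(x)=\frac1{4\pi s}e^{-\abs{x}^2/4s},\qquad\Phi(t)=\int Gu(t).
\]
Since $G$ solves the backward heat equation, \eqref{def:V} gives
\[
\Phi'=\frac12\iint g(\abs{z})\,q(x,y)\,uu,\qquad q=-\frac{(\grad G(x)-\grad G(y))\cdot z}{\abs{z}^2}.
\]
We have $\abs{q}\le\norm{D^2G}_\infty\le Cs^{-2}$. Since $G$ is radially decreasing, we also have
\[
q=\frac{G(x)+G(y)}{4s}+\frac{(G(x)-G(y))(\abs{x}^2-\abs{y}^2)}{4s\abs{z}^2}\le\frac{G(x)+G(y)}{4s}.
\]
Let $g_0=\min(g_+,a')$. Then $0\le g_0\le a'$ and $\abs{g-g_0}\le\delta+A\mathbf 1_{\{r<\delta\}}$. Using $u\le1$, we obtain for $\delta\le1$
\[
\Phi'\le\frac\vartheta s\Phi+\frac{C\delta}{s^2},\qquad\text{that is,}\qquad(s^\vartheta\Phi)'\le C\delta s^{\vartheta-2}.
\]
Integrating over $[0,t_1]$ gives
\[
\Phi(t_1)\le\frac M{4\pi}(t_1+1)^{\vartheta-1}+\frac{C\delta}{1-\vartheta}.
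\]
As $\int_{B_1}u(t_1)\le C\Phi(t_1)$, it suffices to take $\delta$ small and $T_\star$ large.
\end{proof}

\section{Nonlinear diffusion}\label{sec:nonlin}
Now let $m>1$, so that $k>0$; constants may also depend on $a'$. By \eqref{eq:energy}, the free energy and its dissipation,
\[
F[f]=\E[f]-\frac12\iint\K\,ff,\qquad D[f]=\int f\abs{\frac{\grad f^m}f-\grad\K\ast f}^2,
\]
satisfy $\frac d{dt}F[u]=-D[u]$.

\begin{proof}[\textbf{(Proof of Proposition \ref{prop:disp} for $m>1$)}]
\emph{Step 1: coercivity.} Let $2c_0=d-\frac12a'C_\star M^{2-m}>0$. By \eqref{ineq:A} and \eqref{ineq:tail}, both $-z\cdot\grad\K(z)$ and $k\K(z)$ are at most $(a'+A\mathbf 1_{\{\abs{z}<\delta\}})\abs{z}^{-k}$. If $0\le f\le1$, then
\[
\iint_{\abs{z}<\delta}\abs{z}^{-k}ff\le C\delta^{d-k}\int f^2\le C\delta^{d-k}\int f^m.
\]
Recall that $k\E[f]=d\int f^m$. By \eqref{ineq:HLS}, we can fix $\delta$ so that every $0\le f\le1$ of mass at most $M$ satisfies
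\begin{equation}\label{ineq:coercive}
\V_\K[f;x]\ge c_0\int f^m,\qquad c_0\int f^m\le kF[f]\le C\int f^m.
\end{equation}

\emph{Step 2: a lower bound for the dissipation.} We claim that for each $\sigma>0$ there is $c(\sigma)>0$ such that, for $0\le f\le1$ of mass $M$ with $J[f]<\infty$,
\begin{equation}\label{ineq:Dlower}
\int f^m\ge\sigma\quad\Longrightarrow\quad D[f]\ge c(\sigma).
\end{equation}
We may assume $D[f]\le1$. Then \eqref{ineq:absorb} gives $J[f]\le C$, so $\norm{\grad f^m}_1\le(MJ[f])^{1/2}\le C$. By H\"older's inequality and \eqref{ineq:avg} with $p=1$,
\[
c\,\sigma^{\frac m{m-1}}\le\int f\cdot f^m\le Cr+Cr^{-d}\mu_1(f).
\]
Choosing $r$ small bounds $\mu_1(f)$ from below. After a translation, $\int_{B_1}f^m\ge c_1=c_1(\sigma)>0$.

Given an integer $N\ge1$, there is $R\in\{2^N,\dots,2^{2N-1}\}$ such that the annulus $\mathcal A=B_{2R}\setminus B_R$ carries mass at most $M/N$. Let $\phi(x)=x\chi(x/R)$, where $\chi\in C_c^\infty(B_2)$ is fixed, $0\le\chi\le1$ and $\chi=1$ on $B_1$. Then $\abs{\phi}\le2R$ and $\abs{\grad\phi}\le C$. We compare $\V_\K[f;\phi]$ with $\V_\K[f\mathbf 1_{B_R};x]$.

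The local terms differ by at most $C\int_{\mathcal A}f^m\le C/N$. In the double integral of $\V_\K[f;\phi]$, the integrand is bounded by $C\abs{z}^{-k}f(x)f(y)$. Pairs in $B_R\times B_R$ give the same contribution to both expressions, and pairs with both points outside $B_{2R}$ give none. Pairs with a point in $\mathcal A$ contribute at most $C/N$, since $\abs{\cdot}^{-k}\ast f\le C$. The remaining pairs have $\abs{z}\ge R$ and contribute at most $CR^{-k}$. By \eqref{ineq:coercive},
\[
\V_\K[f;\phi]\ge c_0c_1-\frac CN-C2^{-kN}\ge\frac{c_0c_1}2
\]
for a suitable $N=N(\sigma)$. On the other hand, \eqref{def:V} gives
\[
\V_\K[f;\phi]\le2R(MD[f])^{1/2}\le4^N(MD[f])^{1/2}.
\]
This proves \eqref{ineq:Dlower}.

\emph{Step 3.} Suppose that $\mu_1(u(t_1))>\eta$. Then $\int u^m(t_1)\ge c\eta^m$. Since $F$ is non-increasing, \eqref{ineq:coercive} gives $\int u^m(t)\ge\sigma:=c'\eta^m$ for all $t\le t_1$. By \eqref{ineq:Dlower},
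\[
c(\sigma)t_1\le F[u(0)]-F[u(t_1)]\le C.
\]
So any $T_\star>C/c(\sigma)$ will do.
\end{proof}

\section{Global existence and decay}

\begin{proof}[\textbf{(Proof of Theorem \ref{thm:main}(i) and (iii))}]
For (i), fix $a'>a$ with $a'C_\star M^{2-m}<2d$. Take $\eta$ from Lemma \ref{lem:DG}, and then $\delta,T_\star$ from Proposition \ref{prop:disp}. By \eqref{def:a} there is $L_0\ge1$ such that $\K_L$ satisfies \eqref{ineq:tail} for all $L\ge L_0$. Put $\Lambda=(2T_\star+2)^{d\beta}$. We first show that, for $T<T_{\max}$,
\begin{equation}\label{ineq:boot}
\sup_{[0,T]}\mu_{L_0}(u(t))\le\eta\quad\Longrightarrow\quad N:=\sup_{(0,T]}t^{d\beta}\norm{u(t)}_\infty\le\Lambda.
\end{equation}
Suppose that $N>\Lambda$. Choose $t_1\le T$ with $t_1^{d\beta}\norm{u(t_1)}_\infty>N/2$, and define $L$ and $s_1$ by
\[
L^{-d}=2Nt_1^{-d\beta},\qquad s_1=t_1L^{-k-2}=(2N)^{1/(d\beta)}>2T_\star+2.
\]
Since $d\beta\le1$, we have $u^L\le1$ on $[s_1/2,s_1]$, while $\norm{u^L(s_1)}_\infty>1/4$. However, $\mu_1(u^L(s))\le\eta$ for $s\in[s_1-1,s_1]$. If $L\ge L_0$, this follows from Proposition \ref{prop:disp}. If $L<L_0$, it follows from $\mu_1(u^L)=\mu_L(u)\le\mu_{L_0}(u)$. This contradicts Lemma \ref{lem:DG} and proves \eqref{ineq:boot}.

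In case (iii) we can take $A=a'$, and every $\K_L$ satisfies \eqref{ineq:tail}. The same argument then gives $N\le\Lambda$ with no assumption on the local mass. This proves (iii).

Returning to (i), suppose that \eqref{ineq:decay} holds on $(0,T]$. Fix $t_0$ with $\abs{B_{L_0}}\Lambda t_0^{-d\beta}=\eta/2$. Then $\mu_{L_0}(u(t))\le\eta/2$ for $t_0\le t\le T$. For $t\le\min(t_0,T)$, use \eqref{eq:virial} with $\psi=\chi((x-x_0)/R)$, where $R\ge L_0$ and $\chi$ is the cutoff of Section \ref{sec:nonlin}. Since $\int u^m\le M\Lambda^{m-1}t^{-k\beta}$ and $1-k\beta=2\beta$, we get
\[
\mu_{L_0}(u(t))\le CR^d\epsilon+C\Lambda^{m-1}R^{-2}t_0^{2\beta}.
\]
Choose $R$ large and then $\epsilon$ small, so that the right-hand side is at most $\eta/2$.

Thus $\mu_{L_0}(u_0)\le\eta/2$, and the bound $\mu_{L_0}(u)\le\eta$ on $[0,T]$ improves to $\mu_{L_0}(u)\le\eta/2$. Since $\mu_{L_0}(u(t))$ is continuous in $t$, the bound holds on all of $[0,T_{\max})$. So does \eqref{ineq:decay}, and therefore $T_{\max}=\infty$.
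\end{proof}

\section{Long-time asymptotics}\label{sec:asymp}
Let $a<\infty$ and let $u$ be a spreading solution. Constants may now depend on $u$. Introduce the self-similar variables
\[
L=\big((k+2)t\big)^\beta=e^\tau,\qquad\theta(\tau,\xi)=L^du(t,L\xi).
\]
By \eqref{eq:virial}, $\frac d{dt}\int\abs{x}^2u\lesssim t^{-k\beta}$. Hence
\begin{equation}\label{ineq:bounds}
\sup_{\tau\ge0}\left(\norm{\theta(\tau)}_\infty+\int\abs{\xi}^2\theta(\tau)\right)<\infty.
\end{equation}
As in \cite{CT,B11}, we use an entropy in these variables, here the one that belongs to the limiting kernel:
\begin{gather*}
\G[\theta]=\E[\theta]+\frac12\int\abs{\xi}^2\theta-\frac12\iint W\,\theta\theta,\\
v=-\frac{\grad\theta^m}\theta-\xi+\grad W\ast\theta,\qquad\I[\theta]=\int\theta\abs{v}^2.
\end{gather*}
The equation becomes $\theta_\tau+\grad\cdot(\theta(v+e))=0$, where $e=\grad(\K_L-W)\ast\theta$. By \eqref{ineq:absorb} and \eqref{ineq:bounds}, $J^{1/2}\le2\I^{1/2}+C$. So \eqref{ineq:drift} with $\rho=1$ gives $\norm{\theta^{1/2}e}_2\le C\omega(\tau)(1+\I^{1/2})$, where
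\[
\omega(\tau)=\int_{\abs{z}<1}\frac{\abs{g(L\abs{z})-a}}{\abs{z}^k}\,dz+\sup_{r\ge L}\abs{g(r)-a}\longrightarrow0\qquad(\tau\to\infty).
\]
From \eqref{eq:virial} and \eqref{eq:energy} we obtain
\begin{equation}\label{ineq:G}
\frac d{d\tau}\G=-\I-\int\theta v\cdot e\le-\I+C\omega\big(\I^{1/2}+\I\big).
\end{equation}

A \emph{profile} is a nonzero $\theta\in L^1_+\cap L^\infty$ with finite second moment, $J[\theta]<\infty$ and $\I[\theta]=0$. A profile $\bar\theta$ of mass $M$ defines the self-similar solution $\U_a(t,x)=L^{-d}\bar\theta(x/L)$. By \eqref{def:V}, every profile satisfies
\begin{equation}\label{eq:poho}
\int\abs{\xi}^2\theta=\V_W[\theta;\xi]=d\int\theta^m-\frac a2\iint\abs{z}^{-k}\theta\theta.
\end{equation}
We need the following known results. The references fix a value of $a>0$, to which the general case reduces by rescaling $\theta$ and $\xi$.

\begin{proposition}\label{prop:known}
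Let $2-2/d\le m<2$.
\begin{itemize}
\item[(a)] \cite{CT,CJMTU} If $a=0$, the Gaussian or Barenblatt profile $\theta_M$ minimizes $\G$ at mass $M$. For $\theta$ of mass $M$, the quantity $H=\G[\theta]-\G[\theta_M]$ satisfies $\norm{\theta-\theta_M}_1^2\lesssim H\le\frac12\I[\theta]$.
\item[(b)] \cite{BKLN} If $a>0$ and $m=1$, there is at most one radial profile of each mass $M<4/a$.
\item[(c)] \cite[Theorem 1]{CCH21} If $a>0$ and $m>1$, a radially non-increasing, H\"older continuous profile with $\grad W\ast\theta$ bounded is the unique minimizer of $\G$ among radially non-increasing densities of the same mass.
\item[(d)] \cite{BCL,CCH17} If $m>1$, equality in \eqref{ineq:HLS} is attained by a bounded, compactly supported, radially non-increasing function.
\end{itemize}
\end{proposition}

Radial symmetry of stationary states is known in closely related settings by continuous Steiner symmetrization \cite{CHVY,CHMV}. To cover exactly our class of profiles, we give a short proof by moving planes.

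\begin{lemma}\label{lem:profile}
There is at most one profile of mass $M$, and there is none if $M\ge M_c$.
\end{lemma}
\begin{proof}
For $a=0$ this is Proposition \ref{prop:known}(a). Let $a>0$ and let $\theta$ be a profile. Put $S=W\ast\theta$, $\Psi=S-\abs{\xi}^2/2$, and $P=\frac m{m-1}\theta^{m-1}$, or $P=\log\theta$ if $m=1$.

\emph{Step 1: regularity.} We show that $\theta$ is continuous, that $P-\Psi$ is locally constant on $\{\theta>0\}$, and that $\grad S$ is bounded and uniformly continuous. For $m=1$, the last property holds because $\theta\in L^1\cap L^\infty$, and then $\theta=ce^\Psi$.

Let $m>1$. Then $S\in C^\alpha(\Real^d)$ for $0<\alpha<\min(1,d-k)$, and $W^\delta\ast\theta\to S$ uniformly. On almost every line parallel to a coordinate axis, $\theta^m$ is locally absolutely continuous. By \eqref{ineq:cutoff} we may also assume that $\theta^{1/2}\grad(W-W^\delta)\ast\theta\to0$ in $L^2$ of the line, along a sequence $\delta\to0$. Since $\theta v=0$, it follows that $P-\Psi$ is constant on each interval of the line where $\theta>0$. As $P$ vanishes at the endpoints of these intervals,
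\begin{equation}\label{ineq:osc}
\abs{P(\xi)-P(\zeta)}\le\operatorname*{osc}_{[\xi,\zeta]}\Psi
\end{equation}
on such lines. Hence $P$ has a continuous representative, $P-\Psi$ is locally constant on $\{\theta>0\}$, and \eqref{ineq:osc} holds on every segment.

Suppose that $S\in C^\alpha(\Real^d)$ with $0<\alpha<1$. For $\abs{\xi}\ge1$ and $0\le r\le1$,
\[
\Psi(\xi-r\xi/\abs{\xi})-\Psi(\xi)\ge\tfrac12r\abs{\xi}-Cr^\alpha\ge-C_1\abs{\xi}^{-\frac\alpha{1-\alpha}}.
\]
If $P(\xi)>C_1\abs{\xi}^{-\alpha/(1-\alpha)}$, then $P$ stays positive along this segment and is at least $\frac12\abs{\xi}-C$ at its end. This is impossible for large $\abs{\xi}$, because $P$ is bounded. Combining the resulting decay with \eqref{ineq:osc}, we find for $h=\abs{\xi-\zeta}\le1$ and $\jap{\xi}=(1+\abs{\xi}^2)^{1/2}$ that
\[
\abs{P(\xi)-P(\zeta)}\lesssim\min\left(h^\alpha+\jap{\xi}h,\ \jap{\xi}^{-\frac\alpha{1-\alpha}}\right)\lesssim h^\alpha.
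\]
Since $m<2$, this gives $\theta\in C^\alpha(\Real^d)$. The standard estimate for Riesz potentials then gives $S\in C^{\alpha'}(\Real^d)$ for all $\alpha'<\min(1,\alpha+d-k)$. After finitely many repetitions, $\theta\in C^\alpha(\Real^d)$ with $\alpha>k+1-d$. By \eqref{def:conv}, $\grad S=\grad W\ast\theta$ is then the uniform limit of the bounded Lipschitz fields $\grad W^\delta\ast\theta$.

\emph{Step 2: symmetry.} Let $\xi^\lambda$ be the reflection of $\xi$ in the plane $\{\xi_1=\lambda\}$, and set
\[
q(\lambda)=\sup_{\xi_1>\lambda}\frac{S(\xi)-S(\xi^\lambda)}{2(\xi_1-\lambda)}.
\]
The quotient is an average of $\partial_1S$, so $q$ is bounded and continuous. For $\xi_1>\lambda$ we have
\[
\Psi(\xi)-\Psi(\xi^\lambda)\le2(\xi_1-\lambda)\big(q(\lambda)-\lambda\big).
\]
Let $\lambda_0\ge0$ be the smallest number such that $q(\lambda)\le\lambda$ for all $\lambda\ge\lambda_0$. If $\xi_1>\lambda_0$, then $\Psi\ge\Psi(\xi)$ on the whole segment $[\xi^{\lambda_0},\xi]$. If also $\theta(\xi)>0$, Step 1 shows that $P\ge P(\xi)$ on this segment. Thus $\theta(\xi^{\lambda_0})\ge\theta(\xi)$ whenever $\xi_1>\lambda_0$. Since $W$ is radially decreasing, for $\xi_1>\lambda_0$ we get
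\[
S(\xi^{\lambda_0})-S(\xi)=\int_{\zeta_1>\lambda_0}\big(W(\xi-\zeta)-W(\xi^{\lambda_0}-\zeta)\big)\big(\theta(\zeta^{\lambda_0})-\theta(\zeta)\big)\,d\zeta\ge0.
\]
So $q(\lambda_0)\le0$, and the continuity of $q$ forces $\lambda_0=0$. The same argument applies in every direction, so $\theta$ is radial and non-increasing.

\emph{Step 3.} If $m=1$, then \eqref{eq:poho} gives $2M-\frac a2M^2>0$. So $M<4/a=M_c$, and uniqueness is Proposition \ref{prop:known}(b).

If $m>1$, uniqueness follows from part (c), and \eqref{eq:poho} shows that the minimum value in (c) is
\[
\G[\theta]=\Big(\frac1k+\frac12\Big)\int\abs{\xi}^2\theta>0.
\]
Suppose $M\ge M_c$, and let $f$ be an optimizer from (d), multiplied by a constant so as to have mass $M$. Then $\E[f]\le\frac12\iint Wff$. Both sides scale alike under mass-preserving dilations, so concentrating $f$ shows that the infimum of $\G$ is at most $0$. This is a contradiction.
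\end{proof}

\begin{lemma}\label{lem:compact}
Suppose that $\tau_n\ge0$, $J[\theta(\tau_n)]<\infty$ and $\I[\theta(\tau_n)]\to0$. Then a subsequence of $\theta_n=\theta(\tau_n)$ converges in $L^1$ to a profile $\bar\theta$ of mass $M$, and along it $\G[\theta_n]\to\G[\bar\theta]$.
\end{lemma}
\begin{proof}
Since $J[\theta_n]$ is bounded, $\theta_n^m$ is bounded in $H^1$. Together with \eqref{ineq:bounds}, this gives a limit $\bar\theta$ in $L^1$ that is bounded, has finite second moment and satisfies $J[\bar\theta]<\infty$. For Lipschitz $\phi$, \eqref{def:V} gives
\[
\V_W[\theta_n;\phi]-\int\theta_n\,\xi\cdot\phi\to0,
\]
while $\V_W[\theta_n;\phi]\to\V_W[\bar\theta;\phi]$ by the $L^1$ convergence and the uniform $L^\infty$ bound. Taking $\phi$ with compact support shows that $\bar\theta$ is a profile. Taking $\phi=\xi$ and using \eqref{eq:poho} shows that the second moments converge. The other two terms of $\G$ converge by \eqref{ineq:bounds} and the $L^1$ convergence.
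\end{proof}

\begin{proof}[\textbf{(Proof of Theorem \ref{thm:main}(ii))}]
Let $u$ be spreading, and suppose first that $a<\infty$. For large $\tau$, \eqref{ineq:G} gives
\begin{equation}\label{ineq:G2}
\frac d{d\tau}\G\le-\frac12\I+C\omega^2.
\end{equation}
By \eqref{ineq:bounds}, $\G$ is bounded, so $\I\to0$ along a sequence of times. Lemmas \ref{lem:compact} and \ref{lem:profile} then give $M<M_c$.

Now let $a=\infty$, which forces $k>0$. The identity in \eqref{eq:virial} holds for every admissible kernel. For each $N$, we have $g\ge N$ outside a bounded interval, on which $g$ is bounded. So $m_2(t)=\int\abs{x}^2u$ satisfies
\[
m_2'=2d\int u^m-\iint g(\abs{z})\abs{z}^{-k}uu\le Ct^{-k\beta}+C_Nt^{-d\beta}-N\iint\abs{z}^{-k}uu,
\]
with $C$ independent of $N$. Taking $N=1$ gives $m_2\lesssim t^{2\beta}$ for $t\ge1$. Jensen's inequality then gives $\iint\abs{z}^{-k}uu\gtrsim t^{-k\beta}$. Taking $N$ large and using $k<d$, we get $m_2'\le-t^{-k\beta}$ for all large $t$. Since $k\beta<1$, this contradicts $m_2\ge0$.
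\end{proof}

\begin{proof}[\textbf{(Proof of Theorem \ref{thm:asymp})}]
\emph{Convergence.} By the previous proof, $a<\infty$ and there is a unique profile $\bar\theta$ of mass $M$. Let $\sigma>0$. By Lemma \ref{lem:compact}, $\I$ is bounded below by a positive constant at almost all times at which $\abs{\G-\G[\bar\theta]}>\sigma$. By \eqref{ineq:G2}, $\G$ decreases at a fixed rate at those times, once $\tau$ is large. As $\G$ is bounded, eventually $\abs{\G-\G[\bar\theta]}\le\sigma$. Hence $\G[\theta(\tau)]\to\G[\bar\theta]$, and \eqref{ineq:G2} gives $\int_\tau^{\tau+1}\I\to0$.

Choose $\tau'\in[\tau,\tau+1]$ with $\I[\theta(\tau')]\to0$. Then $\theta(\tau')\to\bar\theta$ by Lemma \ref{lem:compact}. Since $\int_\tau^{\tau+1}\int\theta\abs{v+e}\to0$, the equation shows that $\theta(\tau)\rightharpoonup\bar\theta$. By \eqref{ineq:bounds}, the interaction term in $\G$ converges. The other two terms are weakly lower semicontinuous and their sum converges, so each converges. Strong convergence in $L^1$ now follows from the uniform convexity of $L^m$ and tightness if $m>1$. If $m=1$, it follows from the Csisz\'ar-Kullback inequality, because $\abs{\log\bar\theta}\lesssim1+\abs{\xi}^2$.

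\emph{Rates.} Now $a=0$ and $\abs{g(r)}\lesssim r^{k+1-\gamma}$ for $r\ge1$, so
\[
\omega\lesssim L^{k-d}\left(1+\int_1^Lr^{d-\gamma}\,dr\right)+L^{k+1-\gamma}\lesssim e^{-\nu\tau}.
\]
For large $\tau$ and any $\sigma=\sigma(\tau)\in(0,\frac12]$, \eqref{ineq:G} and Proposition \ref{prop:known}(a) give
\[
H'\le-2\big(1-\sigma-Ce^{-\nu\tau}\big)H+C\sigma^{-1}e^{-2\nu\tau}.
\]
Take $\sigma=\frac{1-\nu}2$ if $\nu<1$, $\sigma=\frac1{2\tau}$ if $\nu=1$, and $\sigma=e^{-(\nu-1)\tau}$ if $\nu>1$. Gr\"onwall's inequality bounds $H$ by a multiple of $e^{-2\nu\tau}$, $\tau^2e^{-2\tau}$ and $e^{-2\tau}$ respectively. This proves \eqref{ineq:rate}.

\emph{Optimality.} The statement about translates follows from
\[
\norm{\U_0(t,\cdot-x_0)-\U_0(t)}_1\gtrsim t^{-\beta}\qquad\text{for large }t.
\]
For the last statement, take $\psi\in C_c^\infty$ equal to $\abs{\xi}^2/2$ on $B_R$, with $\norm{D^2\psi}_\infty$ bounded independently of $R\ge1$. The symmetric bilinear form
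\[
\Gamma(f,h)=\frac12\iint\big(\grad\psi(\xi)-\grad\psi(\zeta)\big)\cdot\grad\K_L(\xi-\zeta)f(\xi)h(\zeta)\,d\xi d\zeta
\]
satisfies $\abs{\Gamma(f,h)}\le C\omega\norm{f}_1(\norm{h}_1+\norm{h}_\infty)$. Since $g\ge0$, the pairs in $B_R\times B_R$ contribute to $\Gamma(\theta_M,\theta_M)$ at most
\[
-c\int_{\abs{z}<c}g(L\abs{z})\abs{z}^{-k}\,dz\le-c'L^{-\nu}
\]
for large $L$, by the assumptions on $\K$. The other pairs contribute at most $CL^{-\nu}\int_{\abs{\xi}>R}\theta_M$. So we can fix $R$ such that $\Gamma(\theta_M,\theta_M)\le-cL^{-\nu}$ for large $L$. Since $\theta$ is bounded and $\theta_M$ is a profile,
\[
\frac d{d\tau}\int\psi\theta=\int\big(\theta^m\Delta\psi-\theta\,\xi\cdot\grad\psi\big)+\Gamma(\theta,\theta)\le C\norm{\theta-\theta_M}_1-ce^{-\nu\tau}.
\]
Integrating over $[\tau,\tau+1]$ gives $\sup_{[\tau,\tau+1]}\norm{\theta-\theta_M}_1\gtrsim e^{-\nu\tau}$ for large $\tau$.
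\end{proof}

We finish by showing that spreading is impossible above $m=2$.

\begin{proposition}\label{prop:m2}
If $m>2$ and $\K$ is admissible, non-increasing and non-constant, then \eqref{def:ADD} has no spreading solution.
\end{proposition}
\begin{proof}
Suppose that $u$ is spreading. The free energy $F$ is non-increasing \cite{BRB,BR}. If $\K(\infty)=-\infty$, then $\norm{u(t)}_\infty\to0$ would give $F[u(t)]\to+\infty$, which is impossible. So we may normalize $\K(\infty)=0$. Then $F[u(t)]\to0$, and hence $F[u(t)]\ge0$.

Since $m_2'\le2d\int u^m\lesssim t^{-k\beta}$, half of the mass lies in a ball of radius $Ct^\beta$ for $t\ge1$. Also $\K\ge0$, and $\K\ge c>0$ on some ball $B_r$. Cover the ball of radius $Ct^\beta$ by $O(t^{d\beta})$ disjoint cubes of diameter $r$. The Cauchy-Schwarz inequality gives $\iint\K\,uu\gtrsim t^{-d\beta}$. But $\E[u]\lesssim t^{-k\beta}$ and $k>d$, so $F[u(t)]<0$ for large $t$, a contradiction.
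\end{proof}

\end{document}
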